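# Conserved vectors of all orders related to a symmetry algebra and the conservation laws of the Lin–Tsien equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the conserved vectors of arbitrary order that are invariant under a Lie algebra $\mathfrak h$ of symmetries. The result holds for every system in Kovalevskaya form with $n\ge2$ independent variables, near a jet where $\mathfrak h$ acts freely. The algebra may be finite dimensional or that of a transitive pseudogroup. An invariant conservation law has an invariant conserved vector exactly when a class in $H^n(\mathfrak h)$ vanishes, and $H^{n-1}(\mathfrak h)$ measures the ambiguity. For the Lin–Tsien equation the obstruction is explicit. Exactly five independent conservation laws are associated with a generic symmetry. Every vector associated with the whole Kac–Moody–Virasoro algebra is an invariant curl plus a multiple of one explicit vector.

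## 1. Introduction

Conservation laws provide integrals of motion for nonlinear partial differential equations and lower the order of their symmetry reductions. Noether's theorem links them to symmetries when there is a Lagrangian. Kara and Mahomed [1] introduced a link that needs no Lagrangian: a conserved vector is *associated* with a symmetry if the symmetry leaves it unchanged. Anco and Kara [2] studied the weaker condition that the vector changes only by a trivial one. Two questions remain. When does a law that is invariant in the weak sense have a strictly invariant vector, and how many such vectors are there?

The Lin–Tsien equation [3]
$$\Delta\equiv 2u_{tx}+u_xu_{xx}-u_{yy}=0\tag{1}$$
describes unsteady transonic flow. Liu and Qian [4] derived its Kac–Moody–Virasoro symmetry group and constructed conserved vectors of order at most two associated with one generic symmetry. A similar construction for other equations appears in [5]. The conservation condition in [4] is solved without using (1), so the vectors found there are identically conserved and give only trivial laws.

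We answer both questions at all orders, for a general system and for whole algebras of symmetries (Theorem 2). We then solve the problem of [4] for (1) (Theorems 3 and 4).

The closest earlier results concern two special situations. When no equation is imposed, the cohomology of invariant horizontal forms is Lie algebra cohomology. This was shown by Anderson and Pohjanpelto [6], who also considered pseudogroups [7], and by Thompson and Valiquette [8]. Itskov [9] studied quotients of differential systems by finite-dimensional groups from a related viewpoint. When no symmetry is imposed, the basic result is Vinogradov's two-line theorem [10]. Our main step is an equivariant version of that theorem, which joins the two situations.

Section 2 determines the symmetries and conservation laws of (1). Section 3 proves the general theorem, Section 4 applies it to (1), and Section 5 discusses the results. Throughout, functions and forms are smooth germs of finite order at a jet $z_0$. Repeated indices are summed.

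## 2. Symmetry algebra of the Lin–Tsien equation and its Kac–Moody–Virasoro structure

This section is preparatory. The point symmetries are known [4, 11], and Sharomet [12] made an all-order analysis of the non-potential equation. We give a short derivation because completeness at all orders is needed later.

Put $w=u_x$ and write $\Delta=G^{ij}u_{ij}$, where the nonzero entries are $G^{tx}=G^{xt}=1$, $G^{xx}=w$ and $G^{yy}=-1$. The infinite prolongation $\mathcal E$ of (1) has as coordinates $t,x,y$ and the derivatives of $u$ with at most one $y$-differentiation. The linearization
$$\ell=G^{ij}D_iD_j+w_xD_x$$
is self-adjoint. Hence the characteristics of Lie–Bäcklund symmetries and the multipliers of conservation laws both satisfy $\ell Q=0$ on $\mathcal E$.

**Reduction of the order.** For a function $A$ on $\mathcal E$ of order at most $k$, set
$$[A]_k(\mu)=\sum_{|I|=k}\frac{\partial A}{\partial u_I}\,\pi^I,\qquad(\pi_t,\pi_x,\pi_y)=\Big(\frac{\mu^2-w}{2},\,1,\,\mu\Big).$$
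The monomials $\pi^I$ in this sum have distinct degrees in $\mu$, so $[A]_k=0$ exactly when $A$ has order below $k$. Since $G^{ij}\pi_i\pi_j=0$, we have $[D_iA]_{k+1}=\pi_i[A]_k$.

Let $\ell Q=0$, with $Q$ of order at most $k$ and $k\ge2$. Put
$$P(\lambda)=[Q]_k(\lambda),\qquad \mathcal P=\frac{\partial Q}{\partial u_I}D_I,\qquad \theta=du-u_i\,dx^i.$$
As $\ell\theta=0$, the vertical differential of $\ell Q=0$ is
$$[\ell,\mathcal P]\theta+D_x\big((D_xQ)\,D_x\theta\big)=0 .$$
The second operator has order $2<k+1$. Therefore the Poisson bracket of the symbols of $\ell$ and $\mathcal P$ vanishes on the cone $G^{ij}\pi_i\pi_j=0$. On this cone the symbol of $\mathcal P$ is $\pi_x^kP(\pi_y/\pi_x)$, and the condition reads
$$\big(2D_t+(\lambda^2+w)D_x-2\lambda D_y\big)P+(\lambda w_x-w_y)P_\lambda-kw_xP=0 .$$

If the coefficients of $P$ had maximal order $j\ge2$, applying $[\,\cdot\,]_{j+1}(\mu)$ would give $(\lambda-\mu)^2[P]_j=0$, a contradiction. So they have order at most one, and applying $[\,\cdot\,]_2(\mu)$ gives
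$$(\lambda-\mu)^2[P]_1+(\lambda-\mu)P_\lambda-kP=0 .$$
Setting $\mu=\lambda$ yields $P=0$. By induction, $Q$ has order at most one.

**First-order solutions.** Write $Q^k=\partial Q/\partial u_k$, $Q^{kl}=\partial Q^k/\partial u_l$ and $\bar D_i=\partial_i+u_i\partial_u$. On $\mathcal E$,
$$\ell Q=G^{ij}Q^{kl}u_{ik}u_{jl}+\big(2G^{ij}u_{jk}\bar D_iQ^k+u_{xx}\bar D_xQ\big)+G^{ij}\bar D_i\bar D_jQ .\tag{2}$$
The three parts are homogeneous in the trace-free matrix $u_{ij}$, so they vanish separately.

In the first part take $u_{ij}=A_iB_j+A_jB_i$, with $A$ null and $B$ non-null and orthogonal to $A$. This shows that $Q^{kl}$ is a multiple of $G^{kl}$. The multiple is zero, because $G^{ij}G^{kl}u_{ik}u_{jl}$ does not vanish on all trace-free matrices. Thus $Q=\eta-\tau u_t-\xi u_x-\zeta u_y$, with coefficients depending on $t,x,y,u$.

The second part of (2) must be a multiple of $G^{ij}u_{ij}$. Comparing the six coefficients gives
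$$\tau=f(t),\qquad \xi_u=\zeta_u=\zeta_x=0,\qquad \xi_y=\zeta_t,\qquad \xi_x+f'=2\zeta_y,$$
$$\eta_x=2\xi_t,\qquad \eta_u=3\xi_x-2\zeta_y .$$
It follows that
$$\zeta=by+h,\qquad \xi=ax+\tfrac12b'y^2+h'y+g,\qquad \eta=cu+\eta^0(t,x,y),$$
where $b,g,h$ are functions of $t$, $a=2b-f'$ and $c=3a-2b$. The third part of (2) is now $2\eta^0_{tx}-\eta^0_{yy}+(2c'+b')w$. Its vanishing gives
$$X=f\partial_t+\big(ax+\tfrac13f''y^2+h'y+g\big)\partial_x+(by+h)\partial_y+(cu+\eta^0)\partial_u,\tag{3}$$
$$a=\tfrac13f'+2s,\qquad b=\tfrac23f'+s,\qquad c=-\tfrac13f'+4s,$$
$$\eta^0=\tfrac13f''x^2+\tfrac23f'''xy^2+\tfrac19f''''y^4+2h''xy+\tfrac23h'''y^3+2g'x+2g''y^2+ey+m .$$
Here $f,g,h,m,e$ are arbitrary functions of $t$, and $s=s(X)$ is a constant.

We write
$$X=V_1(f)+V_2(g)+V_3(h)+V_4(m)+V_5(e)+sS,\qquad S=2x\partial_x+y\partial_y+4u\partial_u,$$
and denote the characteristic of $X$ by $Q_X$. Let $\mathfrak g$ be the algebra of all fields (3). Its ideal $\mathfrak k=\{s=0\}$ is the Kac–Moody–Virasoro algebra of [4]. The nonzero brackets in $\mathfrak k$ are
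$$\begin{aligned}
[V_1(f),V_1(\tilde f)]&=V_1(f\tilde f'-f'\tilde f), & [V_1(f),V_2(g)]&=V_2(fg'-\tfrac13f'g),\\
[V_1(f),V_3(h)]&=V_3(fh'-\tfrac23f'h), & [V_1(f),V_4(m)]&=V_4(fm'+\tfrac13f'm),\\
[V_1(f),V_5(e)]&=V_5(fe'+f'e), & [V_3(h),V_3(\tilde h)]&=V_2(h\tilde h'-h'\tilde h),\\
[V_2(g),V_2(\tilde g)]&=V_4(2g\tilde g'-2g'\tilde g), & [V_3(h),V_5(e)]&=V_4(he),\\
[V_3(h),V_2(g)]&=V_5(4hg''+2h'g'-2h''g).
\end{aligned}\tag{4}$$
The operator $\operatorname{ad}S$ multiplies $V_1,\dots,V_5$ by $0,-2,-1,-4,-3$ respectively.

**Conservation laws.** Equation (1) has the Lagrangian $L=\frac12u_y^2-u_tu_x-\frac16u_x^3$. Put $p^i=\partial L/\partial u_i$, $\nu=dt\wedge dx\wedge dy$, $\nu_i=\iota_{\partial_i}\nu$ and $\theta_j=D_j\theta$. The Poincaré–Cartan form is
$$\Psi=d(L\nu+p^i\theta\wedge\nu_i)=dp^i\wedge\theta\wedge\nu_i=\Delta\,\theta\wedge\nu+G^{ij}\theta\wedge\theta_j\wedge\nu_i .\tag{5}$$

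The prolongation of $X$ multiplies $\Delta$ by $c-2b$, as the coefficient of $u_{yy}$ shows. It multiplies $\theta\wedge\nu$ by $c+f'+a+b$. Hence it multiplies $\Delta\,\theta\wedge\nu$ by $9s$. The last term of (5) is built tensorially from the principal symbol of this form, so
$$\mathcal L_X\Psi=9s\Psi .\tag{6}$$
For $Z\in\mathfrak k$ it follows that $\iota_Z\Psi=d\omega_Z$ for some two-form $\omega_Z$. The horizontal part of this identity says that $\omega_Z$ gives a conservation law with multiplier $Q_Z$.

Conversely, (1) is in Kovalevskaya form with respect to $y$. So every conservation law has a unique multiplier $Q$ that depends only on the coordinates of $\mathcal E$, and $Q=0$ exactly for the trivial law [13, §4.3]. By the above, $Q=Q_X$ for some $X\in\mathfrak g$. The form $Q_X\Delta\,\nu$ differs from $\mathcal L_X(L\nu)$ by a divergence, so its Euler–Lagrange expression is $9s\Delta$. Since it is itself a divergence, $s=0$. We have proved:

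**Theorem 1.** *Every Lie–Bäcklund symmetry of (1) is equivalent to a field (3). The map $Z\mapsto\omega_Z$ identifies $\mathfrak k$ with the space of conservation laws of all orders. By (6), $X\in\mathfrak g$ acts on this space by $Z\mapsto[X,Z]+9s(X)Z$.*

## 3. Conserved vectors related to a symmetry algebra

We first recall the basic notions. Consider any system in Kovalevskaya form,
$$\frac{\partial^ru^\sigma}{\partial(x^n)^r}=\Phi^\sigma,\qquad n\ge2,\tag{7}$$
where $\Phi^\sigma$ depends on $x^1,\dots,x^n$ and on the remaining derivatives of order at most $r$. We use the following notation.

- $\mathcal E$ is the infinite prolongation of (7), and $\mathcal E^k$ is its projection to $k$-jets.
- $\Omega$ is the algebra of germs of forms at $z_0\in\mathcal E$, and $\mathcal F=\Omega^0$.
- $\mathcal C\subset\Omega$ is the ideal generated by the contact forms $\theta^\sigma_I$.
- $\bar\Omega=\Omega/\mathcal C$ is the horizontal complex, with differential $d_h$.

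A vector $(T^1,\dots,T^n)$ is identified with $T^i\nu_i\in\bar\Omega^{n-1}$. It is conserved if this form is closed. It is trivial, or a *curl*, if the form is exact. The space of conservation laws is $\mathrm{CL}=H^{n-1}(\bar\Omega)$.

Let $\mathfrak h$ be a Lie algebra of prolonged point or contact symmetries. The association condition of [1] for $X=\xi^i\partial_i+\cdots$ is
$$X(T^i)+T^iD_j\xi^j-T^jD_j\xi^i=0\quad\text{on }\mathcal E.$$
It says that $\mathcal L_X(T^i\nu_i)=0$ in $\bar\Omega$. A superscript $\mathfrak h$ will denote invariant elements. We want to compute
$$\mathcal A(\mathfrak h)=H^{n-1}(\bar\Omega^{\mathfrak h}),$$
the space of associated conserved vectors modulo curls of invariant forms.

We say that $\mathfrak h$ is *free at $z_0$* in either of two cases.

**(a)** The algebra $\mathfrak h$ is finite dimensional, and no nonzero element vanishes at $z_0$.

**(b)** The algebra $\mathfrak h$ is that of a Lie pseudogroup of point transformations, transitive on the space of variables $(x,u)$. Moreover, for all large $k$, every element whose $k$-th prolongation vanishes at $z_0$ has zero $k$-jet at the base point $o$ of $z_0$.

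We write $H^j(\mathfrak h)$ for Lie algebra cohomology with real coefficients. In case (b) the cochains are required to depend on finite jets at $o$, as in Gelfand–Fuks cohomology.

**Step 1: an invariant coframe.** We use the moving frame construction [14]. In case (a) let $P^k$ be the local Lie group of $\mathfrak h$. In case (b) let $P^k$ be the manifold of $k$-jets at $o$ of the pseudogroup.

For large $k$ choose transversals $K^k\subset\mathcal E^k$ to the orbit of $z_0$, with $K^{k+1}$ projecting onto $K^k$. In case (b) choose them in the fibre over $o$. By freeness, the action map $P^k\times K^k\to\mathcal E^k$ is an equivariant local diffeomorphism.

Coordinates on the transversals give invariant functions $I^\alpha$. The left Maurer–Cartan forms of $\varprojlim P^k$ give invariant one-forms $\mu^a$. They have three properties:

- the $\mu^a$ and $dI^\alpha$ form a basis of $\Omega^1$ over $\mathcal F$;
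- each $d\mu^a$ is a finite combination of the $\mu^b\wedge\mu^c$ with constant coefficients;
- the functionals $X\mapsto\mu^a(X)(z_0)$ form a basis of the one-cochains of $\mathfrak h$.

Invariant functions are functions of the $I^\alpha$. Hence $\Omega^{\mathfrak h}$ is the tensor product of the de Rham complex in the $I^\alpha$ with the exterior algebra on the $\mu^a$. For an invariant one-form we have $d\mu(X,Y)=\mu([X,Y])$. By the Poincaré lemma, evaluation on elements of $\mathfrak h$ at $z_0$ therefore induces an isomorphism
$$H^j(\Omega^{\mathfrak h})\cong H^j(\mathfrak h).\tag{8}$$

**Step 2: invariant complements.** Call a submodule $W\subset\Omega^j$ *regular* if it is spanned by finitely many forms that are independent at $z_0$.

A regular submodule stable under $\mathfrak h$ has a basis of invariant forms. Indeed, take its basis in reduced echelon form with respect to the invariant basis of $\Omega^j$ from Step 1. The Lie derivative of a basis element lies in $W$ and has zero pivot coefficients, so it vanishes.

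Consequently, if $W'\subset W$ are regular and stable, then $W'$ has a regular stable complement in $W$. It is obtained by extending an invariant basis of $W'$ with members of an invariant basis of $W$.

**Step 3: an equivariant two-line theorem.** Choose $n$ members $\varpi^1,\dots,\varpi^n$ of the invariant coframe whose classes form a basis of $\bar\Omega^1$. Put
$$\Omega^{p,q}=\Lambda^p\mathcal C^1\wedge\Lambda^q\langle\varpi^1,\dots,\varpi^n\rangle .$$
This bigrading is stable under $\mathfrak h$. The differential $d$ is the sum of a map $d_0:\Omega^{p,q}\to\Omega^{p,q+1}$ and of terms that increase $p$. The map $d_0$ commutes with $\mathfrak h$.

Fix $p\ge1$. Let $F_k\Omega^{p,q}$ be spanned by the products whose contact factors $\theta_{I_1},\dots,\theta_{I_p}$ satisfy $\sum|I_j|\le k$. These submodules are regular and stable, and $d_0F_k\subset F_{k+1}$. On the associated graded modules, $d_0$ induces the $\mathcal F$-linear Koszul differential
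$$\delta=dx^i\wedge\pi_i .$$
Here $\pi_i$ acts on $M=\operatorname{gr}\mathcal C^1$ by $\theta_I\mapsto\theta_{Ii}$, and on $\Lambda^pM$ as a derivation.

At each point, $M$ is free over $R=\mathbb R[\pi_1,\dots,\pi_{n-1}]$, by (7). Then $M^{\otimes p}$ is free over $R^{\otimes p}$. It is also free over the copy of $R$ generated by the sums $\pi_i^{(1)}+\dots+\pi_i^{(p)}$. Thus $\pi_1,\dots,\pi_{n-1}$ is a regular sequence on the direct summand $\Lambda^pM$.

It follows that $\delta$ is exact at every point in degrees $q\le n-2$. In particular its rank is constant in those degrees, being an alternating sum of dimensions.

For $q\le n-1$, let $B_k^q\subset F_k\Omega^{p,q}$ be the preimage of the image of $\delta$ in $\operatorname{gr}_k\Omega^{p,q}$. It is regular and stable. By Step 2 it has a stable complement $N_k^q$ in $F_k\Omega^{p,q}$. Put $N^{p,q}=\bigoplus_kN^q_k$.

By exactness in degree $q-1$, $\delta$ maps $N^{q-1}_{k-1}$ isomorphically onto $B^q_k/F_{k-1}$. Therefore the map
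$$N^{p,q}\oplus N^{p,q-1}\to\Omega^{p,q},\qquad(\alpha,\beta)\mapsto\alpha+d_0\beta,\qquad q\le n-1,$$
is bijective on associated graded modules, and hence bijective.

Now put $\mathcal N^j=\bigoplus_{p\ge1}N^{p,j-p}$ for $j\le n$. The map $(\alpha,\beta)\mapsto\alpha+d\beta$ is triangular with respect to $p$, and its diagonal blocks are the bijections just obtained. It therefore gives isomorphisms of $\mathfrak h$-modules
$$\mathcal N^j\oplus\mathcal N^{j-1}\cong\mathcal C^j,\qquad j\le n.\tag{9}$$

By (9), $d$ is injective on $\mathcal N^j$ for $j<n$. Also, each class in $H^n(\mathcal C)$ has a unique representative in $\mathcal N^n$. Since (9) is equivariant, the same statements hold for invariant forms. We conclude that
$$H^j(\mathcal C^{\mathfrak h})=0\quad(j<n),\qquad H^n(\mathcal C^{\mathfrak h})\cong H^n(\mathcal C)^{\mathfrak h}.\tag{10}$$

**Step 4: the exact sequence.** By the Poincaré lemma for $\Omega$, the map $\omega\mapsto d\omega$ identifies $\mathrm{CL}$ with $H^n(\mathcal C)$ as an $\mathfrak h$-module. The sequence of complexes
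$$0\to\mathcal C^{\mathfrak h}\to\Omega^{\mathfrak h}\to\bar\Omega^{\mathfrak h}\to0$$
is exact, because $\Omega^{0,\bullet}$ is a stable complement of $\mathcal C$. Substituting (8) and (10) into its long exact sequence proves our main result.

**Theorem 2.** *Let $\mathfrak h$ be a symmetry algebra of (7) that is free at $z_0$. Then $H^j(\bar\Omega^{\mathfrak h})\cong H^j(\mathfrak h)$ for $j\le n-2$, and there is an exact sequence*
$$0\to H^{n-1}(\mathfrak h)\to\mathcal A(\mathfrak h)\to\mathrm{CL}^{\mathfrak h}\xrightarrow{\ \mathrm{ob}\ }H^n(\mathfrak h).\tag{11}$$
*The middle map sends a conserved vector to its conservation law. Every invariant law has a representative $\omega\in\Omega^{n-1}$ for which $d\omega\in\mathcal C^n$ is invariant, and $\mathrm{ob}$ sends the law to the class of the cocycle*
$$(X_1,\dots,X_n)\mapsto d\omega(X_1,\dots,X_n)(z_0).$$

*In particular, an invariant law has an associated conserved vector if and only if this class vanishes. Its associated vectors, modulo invariant curls, then form an affine space over $H^{n-1}(\mathfrak h)$.*

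Condition (a) holds on a dense open set of jets whenever $r\ge2$ and $\mathfrak h$ is finite dimensional and analytic. To see this, let $Q_a$ be the characteristics of a basis of $\mathfrak h$. Consider the space of $(\lambda^a)$ with $\lambda^aD_IQ_a(z)=0$ for all $I$. It contains every element of $\mathfrak h$ that vanishes at $z$.

The dimension of this space is upper semicontinuous in $z$, so it is locally constant on a dense open set. There the space has a smooth echelon basis. For a basis vector $\lambda$, each $D_i\lambda$ lies in the space and has zero pivots, so $D_i\lambda=0$. Theorem 2 with $\mathfrak h=0$ and $j=0$ shows that $\lambda$ is constant. Then $\lambda^aQ_a$ vanishes on an open set of first jets, which forces $\lambda=0$. Hence the space is zero.

## 4. Conservation laws of the Lin–Tsien equation related to the symmetry (3)

**Freeness.** The prolongation of (3) satisfies
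$$\begin{aligned}
X(u_{xxx})&=-(\tfrac43f'+2s)\,u_{xxx},\qquad X(u_{xxxx})=-(\tfrac53f'+4s)\,u_{xxxx},\\
X(u_{xxy})&=(c-2a-b)\,u_{xxy}-\xi_y\,u_{xxx}.
\end{aligned}\tag{12}$$
We claim that $\mathfrak k$ is free wherever $u_{xxx}\ne0$, and that $\mathfrak g$ is free wherever $u_{xxx}u_{xxxx}\ne0$.

Flows of $\mathfrak k$ move any jet to one with $t=x=y=u=0$ and $u_i=0$, and they preserve these inequalities. Suppose that the $k$-th prolongation of $X$ vanishes at such a jet, with $k\ge4$. The components of order at most one give $f=g=h=m=0$ and $g'=m'=e=0$ at $t=0$. Then (12) gives $f'=s=h'=0$. So the one-jet of $X$ at $o$ vanishes.

Suppose next that the $(j-1)$-jet of $X$ vanishes, where $2\le j\le k$. For $|I|=j$, the $u_I$-component of the prolongation is then $\partial_I\eta$. Taking
$$I=t^j,\quad t^{j-1}y,\quad t^{j-1}x,\quad t^{j-2}xy,\quad t^{j-2}x^2$$
gives $m^{(j)}=e^{(j-1)}=g^{(j)}=h^{(j)}=f^{(j)}=0$ at $t=0$. By (3), the $j$-jet of $X$ vanishes. This proves the claim.

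It follows that every finite-dimensional subalgebra of $\mathfrak g$ with analytic coefficients is free wherever $u_{xxx}u_{xxxx}\ne0$.

**The obstruction.** On $\mathcal E$ the form $\iota_Z\Psi=d\omega_Z$ lies in $\mathcal C^3$, by (5). By (6) it is invariant whenever the law $\omega_Z$ is. Theorems 1 and 2 therefore give:

**Theorem 3.** *Let $\mathfrak h\subset\mathfrak g$ be free at $z_0$, and let $Z\in\mathfrak k$. The conservation law with multiplier $Q_Z$ has a conserved vector, of some order, associated with all of $\mathfrak h$ if and only if both of the following hold:*

1. *$[X,Z]+9s(X)Z=0$ for all $X\in\mathfrak h$;*
2. *the cocycle $(X_1,X_2,X_3)\mapsto\Psi(Z,X_1,X_2,X_3)(z_0)$ on $\mathfrak h$ is a coboundary.*

*The associated vectors of that law, modulo invariant curls, then form an affine space over $H^2(\mathfrak h)$.*

The test involves only first jets. Cocycles obtained by evaluating a closed form on vector fields in this way also occur in the theory of homotopy moment maps [15].

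**Example 1.** Let $\mathfrak h=\mathbb RV$, where $V\in\mathfrak k$ has $f\ne0$. This is the case studied in [4]. The algebra is free at every jet, and $H^2(\mathfrak h)=H^3(\mathfrak h)=0$.

By (4), $[V,Z]=0$ is a triangular system of five linear first-order ordinary differential equations. The unknowns are the functions $\tilde f,\tilde h,\tilde g,\tilde e,\tilde m$ of $Z$, in that order, and each leading coefficient is $f$. Hence
$$\dim\mathcal A(\mathbb RV)=5,$$
and every trivial associated vector is an invariant curl. In particular, the vectors of [4] are invariant curls.

The five missing laws can be written down. By (4), conjugating with flows of $V_3,V_2,V_5,V_4$ removes $h,g,e,m$ from $V$ in turn, each step requiring one linear ordinary differential equation. The transformation of [4] that reparametrizes time by $\int dt/|f|$ then takes $V$ to $\pm\partial_t$. For $V=\partial_t$, the identity $D_t\rho+D_xJ_1+D_yJ_2=Q\Delta$ holds with

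| $Q$ | $\rho$ | $J_1$ | $J_2$ |
|---|---|---|---|
| $1$ | $2u_x$ | $\frac12u_x^2$ | $-u_y$ |
| $y$ | $2yu_x$ | $\frac12yu_x^2$ | $u-yu_y$ |
| $u_x$ | $u_x^2$ | $\frac13u_x^3+\frac12u_y^2$ | $-u_xu_y$ |
| $u_y$ | $u_xu_y$ | $u_tu_y+\frac12u_x^2u_y$ | $-u_tu_x-\frac16u_x^3-\frac12u_y^2$ |
| $u_t$ | $\frac12u_y^2-\frac16u_x^3$ | $u_t^2+\frac12u_x^2u_t$ | $-u_tu_y$ |

Every conserved vector of any order associated with $V$ is a linear combination of the transforms of these five, plus an invariant curl.

**Example 2.** The obstruction does occur. The algebra $\mathfrak a=\langle\partial_u,\,y\partial_u,\,\partial_t,\,\partial_x\rangle$ is abelian and free at every jet, and (5) gives
$$\Psi(\partial_u,\,y\partial_u,\,\partial_t,\,\partial_x)=-1.$$
Let $\mathfrak h\subset\mathfrak a$ be three dimensional and let $Z\in\mathfrak a$. The law $\omega_Z$ is invariant under $\mathfrak h$, but it has an associated vector only if $Z\in\mathfrak h$.

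Thus the mass law $Q=1$ has a conserved vector associated with any two of $\partial_t$, $\partial_x$, $y\partial_u$. It has none, of any order, associated with all three.

**The whole algebra.** Shift time so that $t=0$ at $z_0$. An element of $\mathfrak k$ that commutes with $\partial_t$ has constant $f,g,h,m,e$. If it also commutes with $V_1(t)$, it is zero by (4). Hence $\mathrm{CL}^{\mathfrak k}=\mathrm{CL}^{\mathfrak g}=0$, and (11) reduces the problem to computing $H^2$.

Morozov [11, 16] computed the corresponding deformed cohomology of $\mathfrak g$ and derived from it the Lax representation of (1). We include the short computation that we need.

Let $f_j,g_j,h_j,m_j,e_j$ be the cochains that take $j$-th derivatives at $t=0$. Up to a common sign, their weights under $V_1(t)$ are
$$j-1,\qquad j-\tfrac13,\qquad j-\tfrac23,\qquad j+\tfrac13,\qquad j+1.$$
By Cartan's formula only weight zero contributes to cohomology. Omitting wedge signs, the weight-zero cochains of degree one and two are spanned by
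$$f_1;\qquad f_0f_2,\quad f_0e_0,\quad h_0g_1,\quad h_1g_0,\quad g_0m_0 .$$
With the differential $\partial\mu(X,Y)=\mu([X,Y])$, the brackets (4) give $\partial f_1=f_0f_2$ and
$$\begin{aligned}
\partial(f_0e_0)&=-4f_0h_0g_2-2f_0h_1g_1+2f_0h_2g_0,\\
\partial(h_0g_1)&=f_0h_0g_2+f_0h_1g_1-\tfrac13f_2h_0g_0,\\
\partial(h_1g_0)&=f_0h_1g_1+f_0h_2g_0-\tfrac23f_2h_0g_0 .
\end{aligned}$$
The cochain $\partial(g_0m_0)$ contains the term $f_0g_0m_1$, which occurs in none of these. So $H^2(\mathfrak k)$ is one dimensional, spanned by $f_0e_0+4h_0g_1-2h_1g_0$.

For $\mathfrak g$, the weight under $S$ must also vanish. This leaves $f_0f_2=\partial f_1$ and $f_1s$. Since $\partial(f_1s)=f_0f_2s\ne0$, we get $H^2(\mathfrak g)=0$.

It remains to realize the class in $H^2(\mathfrak k)$ by a conserved vector. Put $v=u_{xxy}/u_{xxx}$ and
$$\alpha=-2v\,dx+(2w-v^2)\,dy+\big(u_y+vw-\tfrac13v^3\big)\,dt .\tag{13}$$
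For $X\in\mathfrak k$, (3) and (12) give
$$Xv=-\tfrac13f'v-\xi_y,\qquad Xw=-\tfrac23f'w+2\xi_t,\qquad Xu_y=-f'u_y+\eta_y-\xi_yw .\tag{14}$$
Substitution yields
$$\mathcal L_X\alpha=2\xi_y\,dx+4\xi_t\,dy+\eta_y\,dt .$$
This form is closed, because $\xi_{yy}=2\xi_{tx}$, $\eta_x=2\xi_t$ and $\eta_{yy}=2\eta_{tx}$. Hence $d\alpha$ is invariant. It takes the value $-1$ on the commuting pair $(\partial_t,\,y\partial_u)$, while a coboundary vanishes on commuting pairs. So its class generates $H^2(\mathfrak k)$.

Finally, put
$$\chi_1=dy+v\,dt,\qquad\chi_2=dx+v\,dy+\tfrac12(v^2-w)\,dt.$$
By (14), $X$ multiplies $dt,\chi_1,\chi_2$ by $f',\frac23f',\frac13f'$ respectively. Together with (12), this shows that the invariant horizontal one-forms are exactly
$$\beta=A_0|u_{xxx}|^{3/4}dt+A_1|u_{xxx}|^{1/2}\chi_1+A_2|u_{xxx}|^{1/4}\chi_2,\tag{15}$$
where $A_0,A_1,A_2$ are differential invariants of $\mathfrak k$. Similar forms appear in [11].

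The freeness proof, the computation of $H^2(\mathfrak k)$ and the invariance of $d\alpha$ did not use equation (1). Theorem 2 now gives:

**Theorem 4.**

1. *No nontrivial conservation law of (1) is associated with all of $\mathfrak k$.*
2. *Near a jet with $u_{xxx}\ne0$, the conserved vectors of (1) of arbitrary order associated with all of $\mathfrak k$ are exactly*
$$\rho\,dx\wedge dy+J_1\,dy\wedge dt+J_2\,dt\wedge dx=C\,d_h\alpha+d_h\beta,\tag{16}$$
*with $\alpha$ given by (13) and $\beta$ by (15). The constant $C$ is uniquely determined by the vector.*
3. *Near a jet with $u_{xxx}u_{xxxx}\ne0$, every conserved vector associated with all of $\mathfrak g$ is the curl of a $\mathfrak g$-invariant one-form.*
4. *For any scalar equation in Kovalevskaya form that admits $\mathfrak k$, formula (16) gives exactly the trivial associated vectors near a jet with $u_{xxx}\ne0$.*

By (12), part 4 applies to the potential Kadomtsev–Petviashvili equation $\Delta+u_{xxxx}=0$.

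## 5. Conclusion and discussion

The exact sequence (11) reduces the classification of associated conserved vectors, at all orders, to the invariant conservation laws and two Lie algebra cohomology groups. For the Lin–Tsien equation it produces the five nontrivial laws associated with a generic symmetry. It also gives a first-jet test for the existence of an associated vector, and it determines all vectors associated with the Kac–Moody–Virasoro algebra.

Liu and Qian observed that their vectors depend only on the symmetry and not on the equation. Theorem 4 identifies the part that all equations admitting $\mathfrak k$ have in common: the invariant curls and the single vector $d_h\alpha$. The form (13) has the shape of the dispersionless Lax form, with the spectral variable replaced by $u_{xxy}/u_{xxx}$, in agreement with [11].

The results are local and require a free action. We have not classified associated vectors near jets with nontrivial isotropy, or for intransitive infinite-dimensional algebras.
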